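\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sync in Small-World Dynamical Networks: Backbones, Shortcuts, and Exact Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random shortcuts make a network easier to synchronize. This paper
determines by how much. For any sparse connected backbone on $N$ nodes, with
on average $\rho\ge\rho_0>0$ shortcuts at each node, the critical coupling
strength is given by a deterministic function of the backbone, up to an
arbitrarily small relative change of $\rho$ and an additive error of order
$1/\rho$. For the Newman--Watts ring, $M$ shortcuts multiply the algebraic
connectivity by $(1+o(1))(M/\ln M)^2$ whenever $1\ll M\ll N\ln N$. At a fixed
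coupling strength, this network synchronizes at the sharp shortcut
probability $\ln N/(k^*N)$, where $k^*$ is an explicit integer. Exact
constants are also obtained for lattices of every dimension and for the least
favourable backbone.\\

{\bf keywords:} Synchronization, small-world, algebraic connectivity, sharp
threshold, randomly perturbed graph
\end{abstract}

\section{Introduction}

Whether coupled identical systems can move in step depends both on their own
dynamics and on the way they are wired. For a large class of systems the
wiring enters through one number, the second-largest eigenvalue $\lambda_2$
of the coupling matrix. The coupling strength needed for synchronization is
then proportional to $1/|\lambda_2|$ \cite{LC,WC2}.

Small-world networks \cite{NW,WS} are the standard example of a small change
of topology with a large effect on $\lambda_2$. The review of Li
\cite[Section 4.1]{Li} reports the finding of Wang and Chen \cite{WC1} that a
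ring with random shortcuts, the Newman--Watts (NW) model, synchronizes once
the shortcut probability exceeds a critical value $\bar p$. It gives no
formula for $\bar p$ or for $\lambda_2$. The effect has been studied
numerically and by approximate theories \cite{BP,GGT,OS}. In particular,
Monasson \cite{Mo} attributed the slowest modes to long stretches of the ring
without shortcuts.

The rigorous results give bounds and orders of magnitude. Gu, Zhang and Zhou
\cite{GZZ} bounded $|\lambda_2|$ from below. For a fixed mean number of
shortcuts per node, Addario-Berry and Lei \cite{AL}, improving on Durrett
\cite{Du}, proved that the random walk on the NW network mixes in time of
order $\ln^2N$. Krivelevich, Reichman and Samotij \cite{KRS} extended the
upper bound to all connected backbones of bounded degeneracy. These theorems
give $1/|\lambda_2|=O(\ln^2N)$ with an unspecified constant, and they are the
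strongest results known to us for this model. The recent paper \cite{BHSSS}
treats a different model, in which shortcuts depend on distance.

Theorem \ref{main} below replaces this bound by a two-sided formula that
follows the geometry of each backbone. Section 4 evaluates the formula for
symmetric backbones and finds the best universal constant in front of
$\ln^2N$. Section 5 treats the NW ring, including vanishing shortcut
densities, and identifies $\bar p$.

Several ideas are borrowed. That a principal eigenvalue is governed by the
largest region free of random obstacles is the picture of Donsker and
Varadhan \cite{DV} and Sznitman \cite{Sz}. Working with connected sets is the
method of \cite{AL,FR,KRS}. Lemma \ref{boundary} sharpens the exponent in the
expansion estimate of \cite[Theorem 3]{KRS} and uses their encoding of
connected sets. The main new tool is Lemma \ref{split}, a Cheeger-type
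inequality that loses no constant factor in its leading term.

\section{Preliminaries: small-world networks over a backbone}

\subsection{The NW model and its backbone}

Let $H$, the \emph{backbone}, be a connected graph on $N$ nodes. Let $R$
contain each pair of nodes independently with probability $p=\rho/N$. The
pairs in $R$ are the \emph{shortcuts}, and the network is the simple graph
$G=H\cup R$. The NW model is the case where $H$ is the \emph{$K$-ring}, in
which node $i$ is joined to $i\pm1,\dots,i\pm K/2$ modulo $N$, with $K$ even
and fixed.

We call $H$ \emph{$\Delta$-sparse} if its edges can be oriented so that every
out-degree is at most the integer $\Delta$. Trees are $1$-sparse. Lattices,
planar graphs, Barab\'asi--Albert networks and all graphs of bounded
degeneracy have bounded $\Delta$. A set of nodes is \emph{$G$-connected} if it
induces a connected subgraph of $G$. We write \emph{whp} for ``with
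probability tending to one'', and $X\simeq Y$ if $X/Y\to1$ in probability.

\subsection{The criterion of $\lambda_2$}

Consider the dynamical network
\[
\dot{\bf x}_i=F({\bf x}_i)+c\sum_{j=1}^N a_{ij}\,\Gamma{\bf x}_j,
\qquad i=1,\dots,N,
\]
where $-(a_{ij})$ is the Laplacian of $G$, and $(a_{ij})$ has eigenvalues
$0=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$. The stability criterion of
\cite{LC,WC2}, which is Theorems 1 and 2 of \cite{Li}, reads
\begin{equation}\label{crit}
c>|\bar d|/|\lambda_2|,
\end{equation}
where $\bar d<0$ does not depend on $G$. If $\Gamma$ is the identity and the
synchronous orbit has largest Lyapunov exponent $h_{max}>0$, the largest
transversal exponent is $h_{max}-c|\lambda_2|$. It is negative exactly when
(\ref{crit}) holds with $|\bar d|=h_{max}$. Throughout, \emph{the network
synchronizes} means that (\ref{crit}) holds.

For a real function $f$ on the nodes put
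$\E_G(f)=\sum_{uv\in G}(f(u)-f(v))^2$. Then $|\lambda_2|$ is the minimum of
$\E_G(f)/\|f-\bar f\|^2$ over nonconstant $f$, where $\bar f$ is the mean of
$f$. In particular, adding edges cannot decrease $|\lambda_2|$.

\subsection{Slow sets of the backbone}

For a nonempty set $S$ of nodes define
\[
\mu_H(S)=\min\{\E_H(f):\ \|f\|=1,\ f=0\text{ outside }S\}.
\]
This is the eigenvalue in the pinning criterion of \cite{LWC} when all nodes
outside $S$ are pinned. It does not increase when $S$ grows. The following
bound is standard.

\begin{lemma}\label{path}
If $|S|\le k<N$, then $\mu_H(S)\ge4\sin^2\frac{\pi}{4k+2}\ge k^{-2}$. The first
inequality is an equality if $S$ is a pendant path of $k$ nodes.
\end{lemma}

\begin{proof}
Take a minimizer $f\ge0$ and sort its values as
$f_1\ge\dots\ge f_k\ge f_{k+1}=0$. For each $i\le k$, some edge leaves the set
of the first $i$ nodes. Since
$(f_a-f_b)^2\ge\sum_{a\le i<b}(f_i-f_{i+1})^2$, we get
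$\E_H(f)\ge\sum_{i\le k}(f_i-f_{i+1})^2$. This is the form of a pendant path.
It has the positive eigenvector $\cos\frac{(2i-1)\pi}{4k+2}$, with the stated
eigenvalue. Finally, $\sin x\ge3x/\pi$ on $[0,\pi/6]$.
\end{proof}

\section{Synchronizability over an arbitrary backbone}

\subsection{The main result}

A set of $s$ nodes receives no shortcut with probability about $e^{-\rho s}$.
This motivates the following deterministic quantity:
\begin{equation}\label{tau}
\tau_H(\rho)=\max\ \min_{1\le i\le m}\frac1{\mu_H(S_i)}.
\end{equation}
The maximum is over all integers $s\ge1$ and all families of
$m\ge e^{\rho s}$ disjoint nonempty sets $S_1,\dots,S_m$ with at most $s$ nodes
each. If there is no such family, then $\tau_H(\rho)=0$.

\begin{theorem}\label{main}
For all $\eps,\delta\in(0,1)$ and $\rho_0>0$ there are constants $C$ and $N_0$
with the following property. If $H$ is a connected $\Delta$-sparse graph on
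$N\ge N_0$ nodes and $\rho\ge\rho_0$, then with probability at least
$1-\delta$,
\begin{equation}\label{maineq}
\tau_H\big((1+\eps)\rho\big)-\frac C\rho\ \le\ \frac1{|\lambda_2|}\ \le\
\tau_H\big((1-\eps)\rho\big)+\frac{C(\Delta+\rho)}{\rho^2}.
\end{equation}
\end{theorem}

Multiplied by $|\bar d|$, these are bounds on the critical coupling strength.
For bounded $\Delta$ the error has order $1/\rho$, and this order cannot be
lowered. Indeed, for $\rho\gg\ln N$ the terms with $\tau_H$ vanish, while
$|\lambda_2|$ is at most $N/(N-1)$ times the mean degree. The proof rests on
three lemmas.

\subsection{Splitting the slowest mode}

Let $e_H(W,W^c)$ count the edges of $H$ that leave $W$, and let $e_R(u,W^c)$
count the shortcuts from $u$ to nodes outside $W$. For an integer $D\ge1$ put
\begin{equation}\label{b}
b(W)=e_H(W,W^c)+\sum_{u\in W}\min\{D,\,e_R(u,W^c)\}.
\end{equation}
The first lemma is deterministic.

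\begin{lemma}\label{split}
Let $H$ be connected and $\Delta$-sparse, let $R$ be any set of pairs, and let
$\theta>0$ and $0<\kappa\le D$. Suppose that every $G$-connected set $W$ with
$|W|\le N/2$ and $\mu_H(W)<\theta$ satisfies $b(W)\ge\kappa|W|$. Then
\[
\frac1{|\lambda_2|}\le\frac1\theta+\frac{10(\Delta+D)}{\kappa^2}.
\]
\end{lemma}

\begin{proof}
Let $f$ be an eigenvector for $\lambda_2$, signed so that at most $N/2$ entries
are positive, and let $g=\max(f,0)\ne0$. If $f(u)>0$, then
\[
\sum_{v:\,uv\in G}(g(u)-g(v))\le\sum_{v:\,uv\in G}(f(u)-f(v))=|\lambda_2|g(u).
\]
Multiplying by $g(u)$ and summing gives $\E_G(g)\le|\lambda_2|\|g\|^2$.

For $t\ge0$, a \emph{cluster at level $t$} is a component of the subgraph of
$G$ induced by $\{g>t\}$. Call a cluster $W$ \emph{slow} if $\mu_H(W)<\theta$
and \emph{fast} otherwise. Let $X_t$ and $Y_t$ be the unions of the fast and of
the slow clusters at level $t$, and write
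\[
g=h+w,\qquad h=\int_0^\infty{\bf 1}_{X_t}\,dt,\qquad
w=\int_0^\infty{\bf 1}_{Y_t}\,dt.
\]
(In image analysis, $w$ is called an attribute opening of $g$ \cite{BJ}.)

Let $uv\in G$ with $g(u)\ge g(v)$. Every cluster that contains $v$ also
contains $u$, so $h(u)\ge h(v)$ and $w(u)\ge w(v)$. Therefore
\begin{equation}\label{super}
\E_G(h)+\E_G(w)\le\E_G(g).
\end{equation}

\emph{The fast part.} If two clusters intersect or are joined by an edge, the
one at the lower level contains the other. Hence the fast clusters $U$ that
are maximal under inclusion are disjoint, have no edges between them, and
cover the support of $h$. It follows that
\begin{equation}\label{fast}
\E_G(h)=\sum_U\E_G(h{\bf 1}_U)\ge\theta\|h\|^2.
\end{equation}

\emph{The slow part.} A cluster that contains a slow cluster is slow. So $Y_t$
decreases with $t$, and $Y_t=\{w>t\}$. The quantity $b$ is additive over the
clusters of one level, so $b(Y_t)\ge\kappa|Y_t|$. We now argue as in the proof
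of Cheeger's inequality \cite{Al}. Let $B(u)$ consist of $D$ neighbours of $u$
in $R$ with the smallest values of $w$, or of all of them if there are fewer
than $D$. Integrating against $2t\,dt$ gives
\[
\kappa\|w\|^2\le\sum_{uv\in H}|w(u)^2-w(v)^2|
+\sum_u\sum_{v\in B(u)}\big(w(u)^2-w(v)^2\big)_+ .
\]
Put $x=|w(u)-w(v)|$. In the first sum let $u$ be the tail of the oriented
edge, and bound the term by $2w(u)x+x^2$. In the second sum each term is at
most $2w(u)x$, and each shortcut gives at most one nonzero term. With
$E=\E_G(w)$, the Cauchy--Schwarz inequality yields
\[
\kappa\|w\|^2\le2(\sqrt\Delta+\sqrt D)\|w\|\sqrt E+E
\le\frac\kappa2\|w\|^2+\frac{4(\Delta+D)}\kappa E+E.
\]
Since $\kappa\le D$, we obtain $\|w\|^2\le\gamma E$ with
$\gamma=10(\Delta+D)/\kappa^2$. Together with (\ref{super}) and (\ref{fast}),
this gives
\[
\|g\|^2\le\Big(\sqrt{\E_G(h)/\theta}+\sqrt{\gamma\,\E_G(w)}\Big)^2
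\le\Big(\frac1\theta+\gamma\Big)\E_G(g)
\le\Big(\frac1\theta+\gamma\Big)|\lambda_2|\|g\|^2. \qedhere
\]
\end{proof}

\subsection{Connected sets with a small boundary}

The next lemma bounds the probability that any connected set through a given
node has a small boundary. For $s\ll N$ its exponent is nearly that of one
prescribed set having no shortcut at all.

\begin{lemma}\label{boundary}
For all $\eta,\rho_0>0$ there is $\phi\in(0,1)$ with the following property.
Let $H$ be connected, $\rho\ge\rho_0$ and $D=\lceil\rho\rceil$. For each node
$v$ and each $1\le s<N$, the probability that some $G$-connected set $W\ni v$
of $s$ nodes has $b(W)<\phi\rho s$ is at most
\[
\exp\big(-(1-s/N-\eta)\rho s\big).
\]
\end{lemma}

\begin{proof}
Put $B=\lfloor\phi\rho s\rfloor$. Let $\mathcal W$ be the family of sets
$W\ni v$ with $|W|=s$ and $e_H(W,W^c)\le B$. Since $H$ is connected, an edge of
$H$ leaves each component of the induced graph $H[W]$. So $H[W]$ has $j\le B$
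components.

Given nodes $v_2,\dots,v_j$, at most $\binom{s+B}B$ sets $W\in\mathcal W$ have
exactly one of $v,v_2,\dots,v_j$ in each component. To see this, accept these
$j$ nodes. Then repeatedly take the first undecided node with an accepted
$H$-neighbour, and accept or reject it according to whether it lies in $W$.
The record has $s-j$ acceptances and at most $B$ rejections. It still
determines $W$ after it is padded at the end to exactly $B$ rejections.

A \emph{description} is a set $W\in\mathcal W$ with an ordered list
$(v_2,u_2),\dots,(v_j,u_j)$, where the $v_iu_i$ are distinct pairs inside $W$
and $v,v_2,\dots,v_j$ lie one in each component of $H[W]$. For given $j$ there
are at most $(Ns)^{j-1}\binom{s+B}B$ descriptions. If $W$ is $G$-connected, its
components are joined by a tree of shortcuts, which we root at the component
of $v$. Listing the edges of this tree in any order gives $(j-1)!$
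descriptions whose pairs all lie in $R$. Hence
\begin{equation}\label{count}
\sum_{W\in\mathcal W}\Pr(W\text{ is $G$-connected})
\le\binom{s+B}B\sum_{i\le B}\frac{(\rho s)^i}{i!}
\le e^{(2\sqrt{\phi/\rho_0}+2\sqrt\phi)\rho s}.
\end{equation}
Here we used $\binom{s+B}B=\sum_i\binom si\binom Bi\le e^{2\sqrt{sB}}$, and
$\sum_{i\le B}(\rho s)^i/i!\le z^{-B}e^{z\rho s}\le e^{2z\rho s}$ for
$z=\sqrt\phi$.

Now fix $W$, and let $Z$ be the sum over $u$ in (\ref{b}). It depends only on
pairs between $W$ and $W^c$, so it is independent of whether $W$ is
$G$-connected. It is a sum of $s$ independent copies of $\min\{D,\xi\}$, where
$\xi$ is binomial with mean $\rho'=(1-s/N)\rho$. For $t\ge1$,
\begin{align*}
\mathbb E\,e^{-t\min\{D,\xi\}}&\le e^{-\rho'(1-e^{-t})}+e^{-t\rho}
\le e^{-\rho'}\big(e^{\rho e^{-t}}+e^{-(t-1)\rho_0}\big)\\
&\le\exp\big(-\rho'+\rho e^{-t}+e^{-(t-1)\rho_0}\big).
\end{align*}
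Choose $t$ with $e^{-t}+e^{-(t-1)\rho_0}/\rho_0\le\eta/2$. Markov's inequality
gives
\[
\Pr(Z\le B)\le\exp\big(-(1-s/N-\eta/2-t\phi)\rho s\big).
\]
Multiply this by (\ref{count}), and choose $\phi$ with
$t\phi+2\sqrt{\phi/\rho_0}+2\sqrt\phi\le\eta/2$.
\end{proof}

\subsection{Sets missed by all shortcuts}

Call a set a \emph{hole} if no shortcut has an end in it.

\begin{lemma}\label{holes}
Let $p\le1/2$, and let $S_1,\dots,S_m$ be disjoint sets with $|S_i|\le s<N$ and
$\mu_H(S_i)\le\theta$. Put $q=e^{-(1+p)\rho s}$. Then more than $mq/2$ of these
sets are holes, except with probability at most
\[
\frac4{mq}+4\big((1-p)^{-s^2}-1\big).
\]
If one of them is a hole, then $1/|\lambda_2|\ge(1-s/N)/\theta$. If two of them
are holes and no edge of $H$ joins these two, then $|\lambda_2|\le\theta$.
\end{lemma}

\begin{proof}
The set $S_i$ is a hole with probability $q_i\ge(1-p)^{sN}\ge q$. Two sets are
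both holes with probability $q_iq_j(1-p)^{-|S_i||S_j|}$. Chebyshev's inequality
gives the first claim. If $S_i$ is a hole and the unit vector $f_i$ attains
$\mu_H(S_i)$, then $\E_G(f_i)\le\theta$ and $\|f_i-\bar f_i\|^2\ge1-s/N$. This
gives the second claim. For the third, $\E_G(f)\le\theta\|f\|^2$ holds on the
two-dimensional span of $f_i$ and $f_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $T$ be a large constant that depends only on $\eps,\delta,\rho_0$.

\emph{Upper bound.} Put $\eta=\eps/4$, take $\phi$ and $D$ from Lemma
\ref{boundary}, and define $\theta$ by
\[
\frac1\theta=\tau_H\big((1-\eps)\rho\big)+\frac{T^2}{\rho_0\rho}.
\]
Call a set $W$ slow if $\mu_H(W)<\theta$. By Lemma \ref{path}, a slow set of
$s\le N/2$ nodes has $s^2\ge1/\theta\ge T^2/\rho^2$, so $\rho s\ge T$.

For each $s$ fix a maximal family of disjoint slow sets with at most $s$ nodes
each. By (\ref{tau}) it has fewer than $e^{(1-\eps)\rho s}$ members. Its union
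$U_s$ therefore has at most $se^{(1-\eps)\rho s}$ nodes. By maximality, $U_s$
meets every slow set of size $s$.

Apply Lemma \ref{boundary} to each $v\in U_s$ when $s\le\eta N$, and to every
node when $\eta N<s\le N/2$. The probability that the hypothesis of Lemma
\ref{split} fails with $\kappa=\phi\rho$ is at most
\[
\sum_{s\ge T/\rho}se^{-\eps\rho s/2}+N^2e^{-\eta\rho_0N/4}
\le e^{-\eps T/4}\sum_{s\ge1}se^{-\eps\rho_0s/4}+N^2e^{-\eta\rho_0N/4}.
\]
This is below $\delta/2$ for large $T$ and $N$. Since $D\le\rho+\Delta$, Lemma
\ref{split} gives the upper bound in (\ref{maineq}).

\emph{Lower bound.} Put $\tau=\tau_H((1+\eps)\rho)$. We may assume
$\tau>T^2/(\rho_0\rho)$, since otherwise the bound holds with $C=T^2/\rho_0$.
Take $s$ and $S_1,\dots,S_m$ that attain $\tau$. From
$e^{(1+\eps)\rho s}\le m\le N$ we get $\rho s\le\ln N$. Hence $p\le\ln N/N$ and
$ps^2\le\ln^2N/(\rho_0N)$. Lemma \ref{path} gives $\tau\le s^2$, so
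$\rho s\ge T$, and $mq\ge e^{\eps T/2}$ for large $N$. By Lemma \ref{holes},
for large $T$ and $N$ we have, with probability at least $1-\delta/2$,
\[
\frac1{|\lambda_2|}\ge\Big(1-\frac sN\Big)\tau\ge\tau-\frac{s^3}N
\ge\tau-\frac{\ln^3N}{N\rho_0^2\,\rho}\ge\tau-\frac1\rho .
\]
This completes the proof. \qed

\section{From general backbones to exact constants}

\subsection{Symmetric backbones}

Put $L=\ln N/\rho$ and $\Lambda_H(x)=\min\{\mu_H(S):1\le|S|\le x\}$, with
$\Lambda_H(x)=\infty$ for $x<1$. This is a version of the spectral profile
\cite{GMT}.

\begin{corollary}\label{profile}
Under the assumptions of Theorem \ref{main}, with suitable $C$ and $N_0$ and
with probability at least $1-\delta$,
\[
\frac1{|\lambda_2|}\le\frac1{\Lambda_H((1+\eps)L)}+\frac{C(\Delta+\rho)}{\rho^2}.
\]
If $H$ is vertex-transitive, then also
$1/|\lambda_2|\ge1/\Lambda_H((1-\eps)L)-C/\rho$.
\end{corollary}

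\begin{proof}
Use Theorem \ref{main} with $\eps/2$. The inequality
$e^{(1-\eps/2)\rho s}\le N$ forces $s\le(1+\eps)L$, which gives the first
bound. For the second we may assume $(1-\eps)L\ge1$. Let $S$ attain
$\Lambda_H((1-\eps)L)$, and put $s=|S|$. Let $U$ be the union of a maximal
disjoint family of images of $S$ under automorphisms. Every image meets $U$,
and a uniformly random image meets it in $s|U|/N$ nodes on average. So the
family has $|U|/s\ge N/s^2$ members. For large $N$ this is at least
$N^{1-\eps/2}\ge e^{(1+\eps/2)\rho s}$.
\end{proof}

Let $\chi_d$ be the least Dirichlet eigenvalue of $-\nabla^2$ on the ball of
unit volume in $\mathbb R^d$. The Faber--Krahn inequality states that
$\int|\nabla\Phi|^2\ge\chi_d|\Omega|^{-2/d}\int\Phi^2$ for every Lipschitz
function $\Phi$ that vanishes outside a bounded open set $\Omega$.

\begin{corollary}\label{torus}
Let $H$ be the nearest-neighbour torus $(\mathbb Z/n\mathbb Z)^d$, with $d$
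fixed and $N=n^d$. If $\rho_0\le\rho=o(\ln N)$, then
$|\lambda_2|\simeq\chi_d(\rho/\ln N)^{2/d}$.
\end{corollary}

\begin{proof}
A set of $k<n$ nodes misses a coordinate hyperplane in each direction, and
minimizing sets may be taken connected. So $\Lambda_H(k)$ equals the
corresponding minimum $\Lambda(k)$ in $\mathbb Z^d$. As $L\to\infty$, by
Corollary \ref{profile} it suffices to check the known asymptotics
$k^{2/d}\Lambda(k)\to\chi_d$. Sampling a dilated smooth test function, compactly
supported in the ball, gives $\limsup k^{2/d}\Lambda(k)\le\chi_d$.

Conversely, let the unit vector $f\ge0$ attain $\Lambda(k)$. Let $\Phi$ be its
multilinear interpolation, and let $\Phi_0(x)=f(\lfloor x\rfloor)$. Jensen's
inequality on each unit cube gives $\int|\nabla\Phi|^2\le\Lambda(k)$. Also
$\|\Phi-\Phi_0\|_2^2=O(\Lambda(k))=o(1)$. For fixed $\eta>0$ and
$t=\eta/\sqrt k$, it follows that
\[
|\{\Phi>t\}|\le k+t^{-2}\|\Phi-\Phi_0\|_2^2=(1+o(1))k,\qquad
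\|(\Phi-t)_+\|_2\ge1-\eta-o(1).
\]
Apply the Faber--Krahn inequality to $(\Phi-t)_+$ and let $\eta\to0$.
\end{proof}

\subsection{The least favourable backbone}

The next bound needs no assumption on the degrees or the sparsity of $H$.

\begin{corollary}\label{worst}
Let $\rho_0\le\rho=o(\ln N)$ and $\eps>0$. For every sequence of connected
backbones, whp
\[
|\lambda_2|\ge(1-\eps)\frac{\pi^2\rho^2}{4\ln^2N}.
\]
There are trees of maximum degree $3$ for which
$|\lambda_2|\simeq\pi^2\rho^2/(4\ln^2N)$.
\end{corollary}

\begin{proof}
Replace $H$ by a spanning tree, which is $1$-sparse, and combine Corollary
\ref{profile} with Lemma \ref{path}. For equality take a comb, that is, a path
with pendant paths of $\lceil L\rceil$ nodes attached to
$m=\lfloor N/(\lceil L\rceil+1)\rfloor$ of its nodes. For fixed $\eta>0$, apply
Lemma \ref{holes} to the last $s=\lfloor(1-\eta)L\rfloor$ nodes of each pendant
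path. Here $mq\to\infty$ and $ps^2\to0$, and Lemma \ref{path} gives
$\theta=(1+o(1))\pi^2/(4s^2)$. Let $\eta\to0$.
\end{proof}

\section{Sync criticality of the NW model}

Let $\Lambda_k$ be the least eigenvalue of the $k\times k$ matrix with $K$ on
the diagonal, $-1$ where $1\le|i-j|\le K/2$, and $0$ elsewhere. Put
$\Lambda_0=\infty$ and
\[
\sigma_K=\sum_{j=1}^{K/2}j^2=\frac{K(K+1)(K+2)}{24}.
\]

\begin{theorem}\label{ring}
Let $H$ be the $K$-ring.
\begin{enumerate}
\item[(i)] If $N\rho\to\infty$ and $\rho=o(\ln N)$, then
\begin{equation}\label{ringeq}
|\lambda_2|\simeq\frac{\pi^2\sigma_K\,\rho^2}{\ln^2(N\rho)}.
\end{equation}
\item[(ii)] If $\rho/\ln N\to\beta$ with $1/(k+1)<\beta<1/k$ for an integer
$k\ge1$, then $|\lambda_2|\to\Lambda_k$ in probability.
\item[(iii)] Fix $c>0$ and $\eps\in(0,1)$, and put
\begin{equation}\label{pbar}
k^*=\min\{k\ge1:\Lambda_k\le|\bar d|/c\},\qquad \bar p=\frac{\ln N}{k^*N}.
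\end{equation}
If $p\ge(1+\eps)\bar p$, then whp the network synchronizes. If
$p\le(1-\eps)\bar p$, then whp it does not.
\end{enumerate}
\end{theorem}

The ring without shortcuts has $|\lambda_2|=(1+o(1))4\pi^2\sigma_K/N^2$, and the
number of shortcuts is $M\simeq N\rho/2$. So (\ref{ringeq}) says that $M$
shortcuts divide the critical coupling strength by $(M/\ln M)^2$, to first
order and for every $K$.

\begin{proof}
\emph{The profile of the ring.} Let $|S|\le k$ with $k(K/2+1)\le N$. Then $S$
misses $K/2$ consecutive nodes. Cut the ring there and list $S$ as
$x_1<x_2<\cdots$. Since $|x_i-x_j|\ge|i-j|$, the adjacency matrix of $S$ is
entrywise at most that of an arc of the same size. By the Perron--Frobenius
theorem, $\Lambda_H(k)=\Lambda_k$, and arcs of $k$ nodes attain this value.

For $f$ supported on $\{1,\dots,k\}\subset\mathbb Z$ put
$Q_j=\sum_x(f(x+j)-f(x))^2$, so that the quadratic form is
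$\sum_{j\le K/2}Q_j$. The least value of $Q_1/\|f\|^2$ is
$4\sin^2\frac\pi{2k+2}$. Splitting $Q_j$ into residue classes modulo $j$, and
using $Q_j\le j^2Q_1$, we obtain
\[
\sum_{j=1}^{K/2}4\sin^2\frac\pi{2\lceil k/j\rceil+2}\le\Lambda_k\le
4\sigma_K\sin^2\frac\pi{2k+2}.
\]
Therefore
\begin{equation}\label{Lk}
\Lambda_k=(1+o(1))\pi^2\sigma_K/k^2\qquad(k\to\infty).
\end{equation}
Corollary \ref{profile} now gives (ii). It also gives (i) when $\rho$ is bounded
away from zero. By passing to subsequences, it remains to prove (i) when
$\rho\to0$.

\emph{Few shortcuts: the lower bound on $1/|\lambda_2|$.} Fix $\eps\in(0,1)$.
Apply Lemma \ref{holes} to $m=\lfloor N/s\rfloor$ disjoint arcs of
$s=\lfloor(1-\eps)\ln(N\rho)/\rho\rfloor$ nodes. We have $s/N\to0$, $ps^2\to0$
and $mq\ge(1-o(1))(N\rho)^\eps/\ln(N\rho)\to\infty$. So whp
\begin{equation}\label{low}
1/|\lambda_2|\ge(1-o(1))/\Lambda_s.
\end{equation}

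\emph{Few shortcuts: the upper bound on $1/|\lambda_2|$.} We contract blocks to
single nodes, a device also used in \cite{KRS}. Divide the ring into
$n=\lfloor N\rho\rfloor$ arcs, called blocks, of $\ell$ or $\ell+1$ nodes, where
$\ell=\lfloor N/n\rfloor=(1+o(1))/\rho$. Discard all shortcuts at the last node
of each longer block. This cannot increase $|\lambda_2|$, so we keep the names
$R$ and $G$.

Let $\tilde G$ be the $n$-cycle of blocks, with a shortcut between two blocks
whenever $R$ joins them. These shortcuts are independent, each with
probability $\tilde p=1-(1-p)^{\ell^2}$, and $\tilde\rho=n\tilde p\to1$. Let
$\tilde b$ be the quantity (\ref{b}) for $\tilde G$, with
$\lceil\tilde\rho\rceil\le2$ in place of $D$. Choose $0<\eta<1/4$ with
$(1-2\eta)(1+\eps)>1$, and take $\phi$ from Lemma \ref{boundary} with
$\rho_0=1/2$. Then whp
\begin{equation}\label{blocks}
\tilde b(\tilde W)\ge\phi|\tilde W|/2\quad\text{for all $\tilde G$-connected
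$\tilde W$ with }(1+\eps)\ln n\le|\tilde W|\le3n/4.
\end{equation}
Indeed, the failure probability is at most
\[
n\sum_{r\ge(1+\eps)\ln n}e^{-(1-2\eta)\tilde\rho r}
+n^2e^{-(1/4-\eta)\tilde\rho\eta n}\to0.
\]

Assume (\ref{blocks}), and put $k=\lceil(1+\eps)(\ell+1)\ln n\rceil=o(N)$. Let
$W$ be $G$-connected with $|W|\le N/2$ and $\mu_H(W)<\Lambda_k$, so that
$|W|>k$. Let $\tilde W$ be the set of blocks that meet $W$. It is
$\tilde G$-connected, because $\ell\ge K/2$. Moreover,
$|\tilde W|\ge|W|/(\ell+1)\ge(1+\eps)\ln n$.

Call a block \emph{open} if it contains a node of $W$ with a $G$-neighbour
outside $W$. A block of $\tilde W$ is open if it is not contained in $W$. It is
also open if it is contained in $W$ and has a $\tilde G$-neighbour outside
$\tilde W$. There are two cases.
\begin{itemize}
\item Let $|\tilde W|\le3n/4$. Only open blocks contribute to
$\tilde b(\tilde W)$, and each contributes at most $4$. So at least
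$\phi|\tilde W|/8$ blocks are open.
\item Let $|\tilde W|>3n/4$. At most $N/(2\ell)=(1/2+o(1))n$ blocks are
contained in $W$. So at least $n/5\ge\phi|\tilde W|/8$ blocks are open.
\end{itemize}
With $D=1$, each open block contributes at least $1$ to $b(W)$. Thus Lemma
\ref{split} applies with $\theta=\Lambda_k$ and $\kappa=\phi/(8\ell+8)$. Since
$k/\ell\to\infty$, it gives
\[
1/|\lambda_2|\le1/\Lambda_k+O(\ell^2)=(1+o(1))/\Lambda_k.
\]
Combine this with (\ref{low}) and (\ref{Lk}), and let $\eps\to0$, to obtain
(i).

\emph{The threshold.} By (\ref{Lk}), $k^*$ is finite. If $p\ge(1+\eps)\bar p$,
then $(1+\eps/2)L<k^*$. Corollary \ref{profile} gives whp
$1/|\lambda_2|\le1/\Lambda_{k^*-1}+o(1)<c/|\bar d|$, which is (\ref{crit}).

For the other direction, monotonicity allows us to take $p=(1-\eps)\bar p$.
Choose $m=\lfloor N/(k^*+K)\rfloor$ arcs of $k^*$ nodes, separated by at least
$K$ nodes. In Lemma \ref{holes}, $mq$ has order $N^\eps$, so whp two of these
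arcs are holes. Then $|\lambda_2|\le\Lambda_{k^*}\le|\bar d|/c$, and
(\ref{crit}) fails.
\end{proof}

\section{An application example: Chaotic nodes on a ring}

Let $\Gamma$ be the identity, so that $|\bar d|=h_{max}$, and take $K=4$. Then
\[
\Lambda_1=4,\qquad\Lambda_2=3,\qquad\Lambda_3=2,\qquad
\Lambda_4=\tfrac12(7-\sqrt{17}).
\]
For every coupling strength with $h_{max}/3<c\le h_{max}/2$ we have $k^*=3$.
The largest transversal Lyapunov exponent therefore becomes negative at
$(1+o(1))N\ln N/6$ shortcuts. Raising $c$ within this range saves no shortcuts
to first order, while raising it just above $h_{max}/2$ saves a quarter of
them.

Theorem \ref{ring} also determines the eigenratio of Barahona and Pecora
\cite{BP}. For fixed $\rho$, the maximum degree of $R$ is
$d_R\simeq\ln N/\ln\ln N$, and the adjacency matrix $A_R$ has norm
$\|A_R\|\simeq\sqrt{d_R}$ \cite{KS}. Since
$d_R\le|\lambda_N|\le2K+d_R+\|A_R\|$, we obtain for every $K$
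\[
\frac{\lambda_N}{\lambda_2}\simeq\frac{\ln^3N}{\pi^2\sigma_K\,\rho^2\ln\ln N}.
\]

\section{To probe further}

We have determined the synchronizability of a small-world network from the
slow sets of its backbone, and have found the critical shortcut probability
of the NW model. These conclusions concern the local criterion (\ref{crit}),
and say nothing about the basin of the synchronous state.

Several questions remain open here. We do not know whether Theorem \ref{main}
holds for all backbones when $\rho\to0$, or whether $\Delta$ can be removed from
its error term. The fluctuations of $\lambda_2$ and its behaviour at the steps
$\beta=1/k$ are not determined. Finally, the rewiring model of Watts and
Strogatz deletes backbone edges, and it needs a separate analysis.

\end{document}
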